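\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pd}{p.d.}
\newcommand{\Lten}{\otimes^{\mathbb L}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
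\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\begin{document}
\title[Derived module categories and tilting modules]{Recollements of derived module categories induced by infinitely generated tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification. Primary: 16E35; 16D90; Secondary: 13D07; 16S50.
\protect\newline Key words: tilting modules, derived equivalences, recollements, homological ring epimorphisms.}

\begin{abstract}
We prove that every $n$-tilting module over an arbitrary ring $R$ is equivalent to a module $U$ for which the kernel of the derived tensor functor $\D(\End U)\to\D(R)$ is the derived category of an ordinary ring, an explicit quotient of a ring of infinite matrices over $R$. The passage to an equivalent module cannot be avoided, even for good $2$-tilting modules over $\Z[x]$. Over a commutative noetherian ring the kernel is induced by a homological ring epimorphism only in projective dimension at most one; over non-noetherian domains this occurs in every projective dimension.
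\end{abstract}
\maketitle

\section{Introduction}

A classical tilting module over a ring $R$, with endomorphism ring $S$, makes the derived categories $\D(R)$ and $\D(S)$ equivalent. This is the theorem of Happel~\cite{H} and of Cline, Parshall and Scott~\cite{CPS1}.

Bazzoni~\cite{B} found what remains of it for an infinitely generated $1$-tilting module $T$. After $T$ is replaced by a suitable equivalent module, now called a good one, the functor $\RHom_R(T,-)$ is fully faithful and $\D(R)$ is the quotient of $\D(S)$ by the kernel $\K(T)$ of $-\Lten_ST$. Bazzoni, Mantese and Tonolo~\cite{BMT} extended this to $n$-tilting modules, and Positselski and \v S\v tov\'\i\v cek~\cite{PS} described the image of $\RHom_R(T,-)$ by means of contramodules.

The other half of $\D(S)$, the kernel $\K(T)$, is the derived category of a dg algebra (\cite{Y}, \cite{BP}). For $n\leq1$, Chen and Xi~\cite{CX1} proved that it is the derived category of an ordinary ring, embedded in $\D(S)$ along a homological ring epimorphism. Good tilting modules with this property are called homological, and the same authors showed that for $n\geq2$ there are non-homological ones (\cite{CX2}, \cite{CX3}). They then realized $\K(T)$, for every $n$, as the derived category of an exact category which need not be abelian~\cite{CX4}. Pan and Xu~\cite{PX} have recently extended this description to big tilting complexes. These results leave open whether, for $n\geq2$, the kernel is still the derived category of a ring, embedded in some other way.

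In this paper we answer that question. Let $T$ be any $n$-tilting module and $\kappa$ an infinite cardinal bounding its number of generators. By Theorem~\ref{T:main}, the endomorphism ring $S$ of the equivalent module $U=T^{(\kappa)}$ is derived equivalent to the ring $\Lambda$ of column-finite $\kappa\times\kappa$ matrices over $R$. Moreover
\[\K(U)\simeq\D(C),\]
where $C$ is the quotient of $\Lambda$ by the matrices with finitely many nonzero rows. Thus the theorems of \cite{B} and \cite{BMT} can always be completed to a recollement of the derived categories of three rings, and the third ring depends only on $R$ and $\kappa$.

One would like the kernel to be the derived category of a ring for every good tilting module, with no change of representative. Theorem~\ref{T:counter} shows that this is false. It gives a good $2$-tilting module over $\Z[x]$, or over a polynomial ring in two variables over a field, whose kernel is not triangle equivalent to the derived category of any ring.

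Finally we ask when the recollement comes from a ring epimorphism with domain $S$. For commutative $R$, Chen and Xi \cite[Corollary 1.2]{CX2} proved that a homological tilting module has projective dimension at most one, provided the terms of its coresolution of $R$ satisfy $\Hom_R(T_{i+1},T_i)=0$ for $1\leq i\leq n-1$. Theorem~\ref{T:noetherian} removes this hypothesis over all commutative noetherian rings. (To our recollection, the Gorenstein case was suggested by Bazzoni and is recorded among the closing questions of \cite{CX2}.) Theorem~\ref{T:domain} shows that the statement fails over arbitrary commutative domains.

The device of enlarging $T$ goes back to Colpi and Trlifaj~\cite{CT}. The rings $\Lambda$ and $C$ are variants of the cone and the suspension of algebraic $K$-theory~\cite{W}. Such Calkin quotients appear in \cite{PX} for one particular family of tilting complexes.

\section{Preliminaries}

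Rings have an identity, and modules are right modules unless otherwise stated. We write $\pd N$ for the projective dimension of $N$. The classes $\Add N$ and $\add N$ consist of the summands of arbitrary, respectively finite, direct sums of copies of $N$. For a class $\X$ of modules, $\X^\perp$ and ${}^\perp\X$ are the right and left orthogonal classes with respect to all $\Ext^i$, $i\geq1$.

For an object $X$ of a derived category, $\thick X$ and $\Loc X$ are the smallest triangulated subcategories containing $X$ and closed under summands, respectively coproducts. We put $\per R=\thick R\subseteq\D(R)$.

A triangle functor $G\colon\D\to\D'$ with fully faithful left and right adjoints makes $\D$ a \emph{recollement} of $\Ker G$ and $\D'$. In that case $G$ induces an equivalence $\D/\Ker G\simeq\D'$, and the inclusion of $\Ker G$ has both adjoints.

\begin{Def}[\cite{AC}, \cite{BMT}]
An $R$-module $T$ is \emph{$n$-tilting} if
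\begin{enumerate}
\item[(T1)] $\pd T\leq n$;
\item[(T2)] $\Ext^i_R(T,T^{(I)})=0$ for all $i\geq1$ and all sets $I$;
\item[(T3)] there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with $T_i\in\Add T$.
\end{enumerate}
It is \emph{good} if the $T_i$ can be chosen in $\add T$, and \emph{classical} if $T\in\per R$. Tilting modules $T$ and $U$ are \emph{equivalent} if $T^\perp=U^\perp$.
\end{Def}

\begin{Def}[\cite{CX3}]
Let $T$ be a good tilting module, $S=\End_R(T)$, and let $\K(T)$ be the kernel of $-\Lten_ST\colon\D(S)\to\D(R)$. The module $T$ is \emph{homological} if there is a ring homomorphism $S\to S'$ such that restriction of scalars is an equivalence $\D(S')\to\K(T)$.
\end{Def}

We will use the following results on an $n$-tilting module $T$.
\begin{itemize}
\item[(P1)] (\cite{AC}, \cite[Chapter 13]{GT}) Put $\A={}^\perp(T^\perp)$. Then $\A\cap T^\perp=\Add T$, and each module in $T^\perp$ is generated by $T$. Each module $N$ embeds in some $N'\in T^\perp$ with $N'/N\in\A$.

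\item[(P2)] (\cite{BS}, \cite[Chapter 13]{GT}) The classes $T^\perp$ with $T$ an $n$-tilting module are exactly the classes $\X^\perp$, where $\X$ is a set of modules having resolutions of length at most $n$ by finitely generated projectives. If $T^\perp=\X^\perp$, dimension shifting gives, for every module $N$ and every $m\geq1$,
\[\Ext^i_R(T,N)=0\ \ \forall\, i\geq m\iff\Ext^i_R(\X,N)=0\ \ \forall\, i\geq m.\]
In particular $\pd T=\sup\{\pd X\mid X\in\X\}$.

\item[(P3)] (\cite{BMT}, \cite{Y}, \cite{CX4}) If $T$ is good, the functor $-\Lten_ST$ makes $\D(S)$ a recollement of $\K(T)$ and $\D(R)$.

\item[(P4)] (\cite[Theorem 1.1]{CX2}, \cite[Theorem 1.1]{CX3}) Let $T$ be good, with a deleted projective resolution $P^\bullet$ of length at most $n$. Then $T$ is homological if and only if $H^m(T\otimes_R\Hom_R(P^\bullet,R))=0$ for all $m\geq2$.
\end{itemize}

\section{Infinitely generated $n$-tilting modules}

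Our first task is to find a representative of $T$ which generates the same thick subcategory as a free module.

\begin{Prop}\label{P:kappa}
Let $\kappa$ be an infinite cardinal and $T$ an $n$-tilting $R$-module generated by at most $\kappa$ elements. Then:
\begin{enumerate}
\item[(1)] the modules $T_i$ in {\rm (T3)} can be chosen to be direct summands of $T^{(\kappa)}$;
\item[(2)] $T\in\thick R^{(\kappa)}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $N\in\A$ be $\kappa$-generated, and choose $N\subseteq N'$ as in (P1). Then $N'\in\A\cap T^\perp=\Add T$. After adding a complement we may assume that $N'=T^{(I)}$ with $|I|\geq\kappa$. Now $N\subseteq T^{(I')}$ for some $I'\subseteq I$ of cardinality $\kappa$. The quotient $T^{(I')}/N$ is a summand of $T^{(I)}/N$, so it is again a $\kappa$-generated module in $\A$.

Repeating this step $n$ times, starting with $N=R$, we obtain an exact sequence
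\[0\to R\to T^{(\kappa)}\to\dots\to T^{(\kappa)}\to T_n\to0\]
with $T_n\in\A$ a $\kappa$-generated module. For $i\geq1$ we have $\Ext^i_R(T,T_n)\cong\Ext^{i+n}_R(T,R)=0$. Hence $T_n\in\Add T$, and being $\kappa$-generated it is a summand of $T^{(\kappa)}$.

(2) By (T2) and (T3), the groups $\Ext^i_R(T,R^{(I)})$ are the cohomology of the complex $\Hom_R(T,T_\bullet^{(I)})$. Since $T$ is $\kappa$-generated, it follows that
\begin{equation}\label{E:small}
\Ext^i_R(T,R^{(I)})=\varinjlim_{I'\subseteq I,\ |I'|\leq\kappa}\Ext^i_R(T,R^{(I')})\qquad(i\geq0).
\end{equation}

By Eilenberg's trick $T$ has a bounded free resolution $F$. Fix bases of its terms. The subcomplexes $F_\alpha$ spanned by at most $\kappa$ basis elements form a directed family, and any $\kappa$ basis elements lie in one of them. Filter $F$ and the $F_\alpha$ by brutal truncations. Then \eqref{E:small} and the five lemma show that
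\[\varinjlim_\alpha\Hom_{\D(R)}(T,F_\alpha[i])\to\Hom_{\D(R)}(T,F[i])\]
is bijective for all $i$. So the isomorphism $T\to F$ factors through some $F_\alpha$, and $T$ is a summand of $F_\alpha\in\thick R^{(\kappa)}$.
\end{proof}

\begin{Not}\label{N:notation}
For $T$ and $\kappa$ as in Proposition~\ref{P:kappa} we put:
\begin{enumerate}
\item $U=T^{(\kappa)}$ and $S=\End_R(U)$. By Proposition~\ref{P:kappa}~(1), $U$ is a good $n$-tilting module equivalent to $T$.
\item $P=R^{(\kappa)}$ and $\Lambda=\End_R(P)$, the ring of column-finite $\kappa\times\kappa$ matrices over $R$.
\item $e_\alpha\in\Lambda$ is the projection onto the coordinate $\alpha<\kappa$, and $e=e_0$.
\item $J\subseteq\Lambda$ is the set of matrices with finitely many nonzero rows, and $C=\Lambda/J$.
\item $M=\Hom_R(P,U)$, an $S$-$\Lambda$-bimodule.
\end{enumerate}
\end{Not}

\begin{Lem}\label{L:ideal}
We have $e\Lambda e\cong R$, and $Me\cong U$ as $S$-$R$-bimodules. Moreover $J=\Lambda e\Lambda$, and $J\cong(e\Lambda)^{(\kappa)}$ as a right $\Lambda$-module.
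\end{Lem}

\begin{proof}
The first two assertions hold because $eP\cong R$. An element of $\Lambda e\Lambda$ has its image in a finitely generated submodule of $P$, so it lies in $J$. Conversely $J=\bigoplus_\alpha e_\alpha\Lambda$, and matrix units show that $e_\alpha\in\Lambda e\Lambda$ and $e_\alpha\Lambda\cong e\Lambda$.
\end{proof}

\section{Derived equivalence}

We need three standard facts.
\begin{itemize}
\item[(D1)] (\cite{CPS1}, \cite{Ke}) Let $N\in\per\Lambda$ be a module with $\Ext^i_\Lambda(N,N)=0$ for $i>0$, and let $\Gamma=\End_\Lambda(N)$. Then $-\Lten_\Gamma N$ is an equivalence $\D(\Gamma)\to\Loc N$ with inverse $\RHom_\Lambda(N,-)$. If $N$ is a classical tilting module, then $\Loc N=\D(\Lambda)$.

\item[(D2)] (\cite{Ri}, \cite{Ke}) Let $X$ be an object of the derived category of a ring with $\Hom(X,X[i])=0$ for $i\neq0$. There is a triangle equivalence $\thick X\simeq\per(\End X)$ induced on $\add X$ by $\Hom(X,-)$.

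\item[(D3)] (\cite{CPS2}) Let $e\in\Lambda$ be an idempotent such that $\Lambda e\Lambda$ is a projective right module. The functor $X\mapsto Xe$ from $\D(\Lambda)$ to $\D(e\Lambda e)$ has fully faithful left and right adjoints. Restriction of scalars identifies $\D(\Lambda/\Lambda e\Lambda)$ with its kernel.
\end{itemize}

\begin{Thm}\label{T:main}
Let $R$ be any ring, $n\geq0$, and $T$ any $n$-tilting $R$-module. With Notation~\ref{N:notation} and $G=-\Lten_SU$, the following hold.
\begin{enumerate}
\item[(1)] The functor $-\Lten_SM\colon\D(S)\to\D(\Lambda)$ is a triangle equivalence, and $GX\cong(X\Lten_SM)e$ naturally in $X$.
\item[(2)] The functor $\RHom_\Lambda(M,-)$ induces a triangle equivalence $\D(C)\to\K(U)$.
\item[(3)] There is a recollement of derived module categories
\[\xymatrix@C=1.6cm{\D(C)\ar[r]&\D(S)\ar[r]^{G}\ar@/^1.3pc/[l]\ar@/_1.3pc/[l]&\D(R).\ar@/^1.3pc/[l]\ar@/_1.3pc/[l]}\]
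In particular $\RHom_R(U,-)$ is fully faithful and $\D(S)/\D(C)\simeq\D(R)$.
\end{enumerate}
\end{Thm}

The essential step is that $U$ becomes classical over $\Lambda$.

\begin{Lem}\label{L:classical}
The functor $\Hom_R(P,-)$ restricts to a fully faithful functor $\thick P\to\per\Lambda$. The module $M$ is a classical $n$-tilting $\Lambda$-module with endomorphism ring $S$.
\end{Lem}

\begin{proof}
The functor $\Hom_R(P,-)$ is exact, sends $P$ to $\Lambda$, and is bijective on the groups $\Hom(P,P[i])$. This gives the first assertion.

Since $P^{(\kappa)}\cong P$, the category $\thick P$ is stable under $X\mapsto X^{(\kappa)}$. So it contains $U$, by Proposition~\ref{P:kappa}~(2). Therefore $M\in\per\Lambda$, $\End_\Lambda(M)=S$, and
\[\Ext^i_\Lambda(M,M)\cong\Ext^i_R(U,U),\qquad\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_R(U,P).\]
The first group vanishes for $i>0$ and the second for $i>n$. As $M$ is perfect, (T2) and (T1) follow.

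The direct sum of $\kappa$ copies of the sequence in Proposition~\ref{P:kappa}~(1) is a coresolution of $P$ by summands of $U^{(\kappa)}\cong U$. Applying $\Hom_R(P,-)$ to it gives (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The equivalence in (1) follows from Lemma~\ref{L:classical} and (D1). By Lemma~\ref{L:ideal}, $(X\Lten_SM)e\cong X\Lten_SMe\cong GX$. The same lemma shows that (D3) applies, with $e\Lambda e\cong R$ and $\Lambda/\Lambda e\Lambda=C$. Transporting (D3) along the equivalence gives (2) and (3), because the right adjoint of $G$ is $\RHom_R(U,-)$.
\end{proof}

Without changing the representative we still obtain an embedding.

\begin{Cor}\label{C:every}
If $T$ is good, then $\K(T)$ is equivalent to the localizing subcategory of $\D(C)$ generated by the perfect complex $\Hom_R(P,T)\Lten_\Lambda C$.
\end{Cor}

\begin{proof}
Put $N=\Hom_R(P,T)$. By Proposition~\ref{P:kappa}~(2) and Lemma~\ref{L:classical}, $N$ satisfies the hypotheses of (D1) with $\Gamma=\End_R(T)$. Since $Ne\cong T$, we get $\K(T)\simeq\Loc N\cap\D(C)$.

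As $T$ is good, $e\Lambda=\Hom_R(P,R)$ lies in $\thick N$. By Lemma~\ref{L:ideal}, $N\Lten_\Lambda J\in\Loc(e\Lambda)\subseteq\Loc N$, and hence $N\Lten_\Lambda C\in\Loc N\cap\D(C)$. Conversely, an object $X$ of this intersection satisfies $X\cong X\Lten_\Lambda C\in\Loc(N\Lten_\Lambda C)$.
\end{proof}

\begin{Rem}
The recollement also exists for tilting complexes. Let $T$ be a bounded complex of projective modules with $\Hom(T,T^{(I)}[i])=0$ for all $i\neq0$ and all $I$. Assume that $R\in\thick T^{(\kappa)}$, where $\kappa$ is infinite and the terms of $T$ are $\kappa$-generated. For $U=T^{(\kappa)}$ we then have $\thick U=\thick P$. So $\Hom_R(P,U)$ is a tilting complex over $\Lambda$ in the sense of Rickard~\cite{Ri}, with endomorphism ring $S=\End_{\D(R)}(U)$. Thus $\D(S)\simeq\D(\Lambda)$ is again a recollement of $\D(C)$ and $\D(R)$.
\end{Rem}

\section{Kernels which are not derived module categories}

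For $n\leq1$ the kernel of every good $n$-tilting module is the derived category of a ring~\cite{CX1}. We now show that this fails for $n=2$.

\begin{Not}\label{N:example}
Let $B$ be a principal ideal domain which is not local, for instance $\Z$ or a polynomial ring in one variable over a field. Let $y\in B$ be a prime element, and $\widehat B$ the $y$-adic completion of $B$. We put
\[R=B[x],\qquad E=R[1/x]/R,\qquad V_1=B[1/y],\qquad V_2=B[1/y]/B,\]
\[T_0=R[1/x],\qquad T_1=V_1\otimes_BE,\qquad T_2=V_2\otimes_BE,\qquad T=T_0\oplus T_1\oplus T_2.\]
We also need the following rings of Laurent series, and a triangular ring built from them:
\[A_1=B[1/y]((x)),\quad A_2=\widehat B((x)),\quad A=\widehat B[1/y]((x)),\quad
\Delta=\begin{pmatrix}A_1&0\\A&A_2\end{pmatrix}.\]
The two rows of $\Delta$ are projective modules $P_1$ and $P_2$, with $\End P_i=A_i$, $\Hom(P_1,P_2)=A$ and $\Hom(P_2,P_1)=0$.
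\end{Not}

The ring $A$ is a field. The rings $A_1$ and $A_2$ are not fields, because $B[1/y]$ and $\widehat B$ are not. They are principal ideal domains: by long division, a nonzero ideal is generated by any element whose lowest coefficient generates the ideal of all lowest coefficients.

\begin{Thm}\label{T:counter}
The module $T$ of Notation~\ref{N:example} is a countably generated good $2$-tilting module, and $\K(T)$ has no compact generator $Y$ with $\Hom(Y,Y[1])=0$. In particular, $\K(T)$ is not triangle equivalent to the derived category of any ring.
\end{Thm}

We will invert $x$, which turns the compact objects of $\K(T)$ into perfect complexes over $\Delta$. Two lemmas prepare this.

\begin{Lem}\label{L:compute}
\begin{enumerate}
\item[(1)] $T$ is a countably generated good $2$-tilting $R$-module.
\item[(2)] $\End_R(T_1\oplus T_2)[1/x]\cong\Delta$.
\item[(3)] For $i=1,2$, no power of $x$ annihilates $T_i\otimes_R\Ext^2_R(T_i,R)$.
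\end{enumerate}
\end{Lem}

\begin{proof}
Let $V$ and $W$ be $B$-modules. Writing $E=\varinjlim R/x^jR$, we find
\[\RHom_R(E,W\otimes_BE)=W[[x]],\qquad\RHom_R(E,R)=B[[x]][-1],\]
and $\RHom_R(E,T_0^{(I)})=0$. As $E$ is free over $B$, we have $\RHom_R(V\otimes_BE,-)\cong\RHom_B(V,\RHom_R(E,-))$. Hence $\RHom_R(V\otimes_BE,T_0^{(I)})=0$ and
\begin{align}
\Ext^i_R(V\otimes_BE,W\otimes_BE)&\cong\Ext^i_B(V,W)[[x]],\label{E:ext1}\\
\Ext^2_R(V\otimes_BE,R)&\cong\Ext^1_B(V,B)[[x]].\label{E:ext2}
\end{align}
For $i=0$, a series $\sum f_jx^j$ in \eqref{E:ext1} corresponds to the map $\sum f_j\otimes x^j$. So this identification respects composition.

(1) Clearly $T$ is countably generated, and (T1) holds because $R$ has global dimension $2$. Splicing $0\to R\to T_0\to E\to0$ with $0\to E\to T_1\to T_2\to0$ gives (T3), with terms in $\add T$.

For (T2), let $i\geq1$. The functor $\Ext^i_R(T_0,-)$ vanishes on $x$-divisible modules, such as $T^{(I)}$. The functors $\Ext^i_B(V_j,-)$ vanish on $y$-divisible modules, such as $V_1^{(I)}$ and $V_2^{(I)}$. The formulas above therefore give $\Ext^i_R(T_j,T^{(I)})=0$ for $j=1,2$ as well.

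(2) This follows from \eqref{E:ext1}, since $\End_B(V_1)=B[1/y]$, $\End_B(V_2)=\widehat B$, $\Hom_B(V_1,V_2)=\widehat B[1/y]$ and $\Hom_B(V_2,V_1)=0$.

(3) We have $E\otimes_RW[[x]]\cong W\otimes_BE$. So by \eqref{E:ext2} the module in question is $W_i\otimes_BE$, where $W_i=V_i\otimes_B\Ext^1_B(V_i,B)$. Now $\Ext^1_B(V_1,B)=\widehat B/B$ and $\Ext^1_B(V_2,B)=\widehat B$. Thus $W_1=\widehat B[1/y]/B[1/y]$, which is nonzero because $B[1/y]$ is not a field, and $W_2\cong V_2\neq0$. The modules $W_i\otimes_BE$ are therefore nonzero and $x$-divisible.
\end{proof}

\begin{Lem}\label{L:rigid}
Let $Z\in\per\Delta$ satisfy $\Hom(Z,Z[1])=0$ and $\thick Z=\per\Delta$. Then a shift of $P_1$ or of $P_2$ is a direct summand of $Z$.
\end{Lem}

\begin{proof}
Modulo a nilpotent ideal $\Delta$ is $A_1\times A_2$, so its finitely generated projective modules have the form $P_1^a\oplus P_2^b$. In a bounded complex of such modules the copies of $P_2$ form a subcomplex. Hence $Z$ is the cone of a morphism $Z_1\to Z_2$, where $Z_i$ is a bounded complex of finite sums of copies of $P_i$.

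As $A_i$ is a principal ideal domain, $Z_i$ is a finite direct sum of shifts of $P_i$ and of complexes $P_i/f=\Cone(f\colon P_i\to P_i)$ with $0\neq f\in A_i$. Such an $f$ acts bijectively on $\Hom(P_1,P_2)=A$. So there are no nonzero morphisms from shifts of $P_1/f$ to $Z_2$, nor from $Z_1$ to shifts of $P_2/f$. Consequently $Z$ is a direct sum of shifts of complexes of the forms
\[P_i/f\qquad\text{and}\qquad\Cone(\varphi\colon P_1^a\to P_2^b),\quad\varphi\in \mathrm M_{b\times a}(A).\]

Suppose that no shift of $P_1$ or $P_2$ is a summand of $Z$. Then $a,b>0$ for every nonzero summand of the second form. The vanishing of $\Hom(\Cone\varphi,\Cone\varphi[1])$ says that
\begin{equation}\label{E:rigid}
\mathrm M_{b\times a}(A)=\varphi\,\mathrm M_a(A_1)+\mathrm M_b(A_2)\,\varphi .
\end{equation}
If $w\varphi=0$ for a nonzero row $w\in A^b$, then multiplying \eqref{E:rigid} by $w$ gives $A^a=w\,\mathrm M_b(A_2)\,\varphi$. So the field $A$ is a finitely generated $A_2$-module, which forces $A_2$ to be a field, a contradiction. Likewise, if $\varphi w=0$ for a nonzero column $w\in A^a$, then $A^b=\varphi\,\mathrm M_a(A_1)\,w$, and $A_1$ would be a field. Hence $\varphi$ is an invertible matrix over $A$.

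It follows that extension of scalars along $\Delta\subseteq\mathrm M_2(A)$ annihilates all the listed summands of $Z$. It does not annihilate $\Delta$, and this contradicts $\Delta\in\thick Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
The first assertion is Lemma~\ref{L:compute}~(1). Put $S=\End_R(T)$, $G=-\Lten_ST$ and $\K=\K(T)$, and let $\varepsilon_i\in S$ be the projection onto $T_i$. The ring $R$ acts centrally on $S$, so the categories below are $R$-linear.

Let $T_\bullet$ be the complex $T_0\to T_1\to T_2$ in degrees $0,1,2$, and put
\[K=\Hom_R(T,T_\bullet)=(\varepsilon_0S\to\varepsilon_1S\to\varepsilon_2S).\]
Its $S$-dual $\Hom_R(T_\bullet,T)$ is a projective resolution of ${}_ST$. Hence $G\cong\RHom_S(K,-)$, and the left adjoint of $G$ is $-\Lten_RK$. By (P3), the left adjoint $L$ of the inclusion $\K\subseteq\D(S)$ fits into triangles
\[GX\Lten_RK\to X\to LX\to .\]
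The inclusion preserves coproducts, so the objects $X_i=L(\varepsilon_iS)$ are compact in $\K$ and together generate it. Since $LK=0$, we have $X_0\in\thick(X_1\oplus X_2)$. Thus $\thick(X_1\oplus X_2)$ is the category of all compact objects of $\K$.

We have $G(\varepsilon_iS)=T_i$ and $K\varepsilon_j\cong\RHom_R(T_j,R)$. Applying $\RHom_S(\varepsilon_jS,-)$ to the triangle for $X=\varepsilon_iS$ gives a triangle in $\D(R)$
\begin{equation}\label{E:triangle}
T_i\Lten_R\RHom_R(T_j,R)\to\Hom_R(T_j,T_i)\to\RHom_S(X_j,X_i)\to ,
\end{equation}
whose second map is induced by $L$. Since $\pd T_i\leq2$, it yields
\begin{equation}\label{E:selfext}
\Hom(X_i,X_i[1])\cong T_i\otimes_R\Ext^2_R(T_i,R).
\end{equation}

For $Y\in\K$ let $Y_x=Y\otimes_RR[1/x]\in\K$, the homotopy colimit of multiplication by $x$ on $Y$. If $Y$ is compact and $Y'\in\K$, then
\begin{equation}\label{E:localize}
\Hom(Y_x,Y'_x)\cong\Hom(Y,Y'_x)\cong\Hom(Y,Y')[1/x].
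\end{equation}
For $i=1,2$ the first term of \eqref{E:triangle} vanishes after inverting $x$, because $T_i[1/x]=0$. By Lemma~\ref{L:compute}~(2), the object $(X_1\oplus X_2)_x$ therefore has endomorphism ring $\Delta$ and no nonzero morphisms to its other shifts. By (D2) there is an equivalence $\thick(X_1\oplus X_2)_x\simeq\per\Delta$ sending $(X_i)_x$ to $P_i$.

Now suppose that $Y$ is a compact generator of $\K$ with $\Hom(Y,Y[1])=0$. Then $\thick Y=\thick(X_1\oplus X_2)$, so by \eqref{E:localize} the object $Y_x$ satisfies the hypotheses of Lemma~\ref{L:rigid}. After shifting $Y$, we may assume that $(X_i)_x$ is a summand of $Y_x$ for some $i\in\{1,2\}$. By \eqref{E:localize} there are morphisms $u\colon X_i\to Y$ and $v\colon Y\to X_i$ with $vu=x^r\cdot1_{X_i}$ for some $r\geq0$. For every $\xi\in\Hom(X_i,X_i[1])$ we obtain
\[x^{2r}\xi=v[1]\circ\bigl(u[1]\circ\xi\circ v\bigr)\circ u=0,\]
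since the morphism in parentheses belongs to $\Hom(Y,Y[1])$. This contradicts \eqref{E:selfext} and Lemma~\ref{L:compute}~(3).

The last assertion follows because a ring is a compact generator of its derived category and has no self-extensions.
\end{proof}

\begin{Rem}
For this $T$, Theorem~\ref{T:main} applies with $\kappa=\omega$. So $\K(T^{(\omega)})$ is the derived category of a ring, while $\K(T^r)\simeq\K(T)$ is not for any finite $r\geq1$. In particular $\kappa$ must be infinite in that theorem. We do not know whether $\K(T^{(\omega)})$ is the derived category of a ring for every good tilting module $T$, including the uncountably generated ones.
\end{Rem}

\section{Homological tilting modules over commutative rings}

The embedding $\D(C)\to\D(S)$ in Theorem~\ref{T:main} is not given by restriction of scalars. Over a commutative noetherian ring this cannot be remedied by any choice of representative, unless the projective dimension is at most one.

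\begin{Thm}\label{T:noetherian}
Let $R$ be a commutative ring with $\bigcap_j\m^jR_\m=0$ for every maximal ideal $\m$; for instance, let $R$ be noetherian. A good tilting $R$-module $T$ is homological if and only if $\pd T\leq1$.
\end{Thm}

The proof rests on a lemma which is valid over every commutative ring.

\begin{Lem}\label{L:element}
Let $T$ be a tilting module over a commutative ring $R$, with $\pd T=n\geq2$. There are a maximal ideal $\m$ and an element $z\in\Ext^n_R(T,R)$ whose annihilator is contained in $\bigcap_j\m^j$.
\end{Lem}

\begin{proof}
Write $T^\perp=\X^\perp$ as in (P2), and choose $X\in\X$ with $\pd X=n$. The module $\Ext^n_R(X,R)$ is nonzero and finitely generated. So for some residue field $k=R/\m$ we have $\Ext^n_R(X,k)\cong\Ext^n_R(X,R)\otimes_Rk\neq0$. By (P2), $\Ext^n_R(T,k)\neq0$.

Put $V=T\Lten_Rk$. Over $R$ it is represented by a complex with terms in $\Add T$, concentrated in degrees $\leq0$. By (T1) and (T2),
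\[\Hom_{\D(k)}(V,V[i])\cong\Hom_{\D(R)}(T,V[i])=0\qquad(i>0).\]
As $k$ is a field, $V$ has at most one nonzero cohomology group. For a $k$-vector space $W$ we have $\Ext^i_R(T,W)\cong\Hom_k(H^{-i}V,W)$. Hence that group is $H^{-n}V$, and $\Ext^{n-1}_R(T,W)=0$. By induction, $\Ext^{n-1}_R(T,-)$ vanishes on every module annihilated by a power of $\m$. So $\Ext^n_R(T,-)$ preserves monomorphisms between such modules.

The functor $\Ext^n_R(T,-)$ is right exact, so we can choose $z\in\Ext^n_R(T,R)$ with nonzero image in $\Ext^n_R(T,k)$. Let $a\notin\m^j$ and $I=(\m^j:a)$; then $\m^j\subseteq I\subseteq\m$. The map $R\to R/\m^j$ sending $1$ to $a$ factors as $R\to R/I\hookrightarrow R/\m^j$. The image of $z$ in $\Ext^n_R(T,R/I)$ is nonzero because $I\subseteq\m$, and it stays nonzero in $\Ext^n_R(T,R/\m^j)$. There it equals the image of $az$. Hence $az\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noetherian}]
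If $\pd T\leq1$, then $T$ is homological by (P4). Suppose that $T$ is homological with $\pd T=n\geq2$, and put $N=\Ext^n_R(T,R)$. The case $m=n$ of (P4) gives $T\otimes_RN=0$.

Take $\m$ and $z$ from Lemma~\ref{L:element}, and let $\p\subseteq\m$ be a minimal prime. The hypothesis on $R$ implies $\bigcap_j\m^j\subseteq\p$. So $z$ is nonzero in $N_\p$.

On the other hand, every finitely generated proper ideal of $R_\p$ is nilpotent, and so has a nonzero annihilator. Therefore a minimal finite free resolution over $R_\p$ has length zero. It follows that $X_\p$ is free for all $X\in\X$, whence $R_\p\in\X^\perp=T^\perp$. By (P1), $R_\p$ is generated by $T$. Thus $N_\p=R_\p\otimes_RN=0$, a contradiction.
\end{proof}

Some hypothesis on $R$ is necessary.

\begin{Thm}\label{T:domain}
For every $n\geq2$ there are a commutative domain $R$ and a homological good tilting $R$-module of projective dimension exactly $n$.
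\end{Thm}

We first construct the ring.

\begin{Lem}\label{L:ring}
There is a commutative domain $R$ with regular sequences $x_{m,1},\dots,x_{m,m}$, for $1\leq m\leq n$, such that for $m\geq2$ each $x_{m-1,a}$ belongs to $\sum_{b=1}^m\bigcap_jx_{m,b}^jR$.
\end{Lem}

\begin{proof}
Start with $R_n=\Z[x_{n,1},\dots,x_{n,n}]$. Suppose that $m\geq2$ and that a domain $R_m$ containing the sequences of lengths $m,\dots,n$ has been constructed. Take indeterminates $v_{ab}$ for $1\leq a\leq m-1$ and $1\leq b\leq m$, and put
\[R_{m-1}=R_m\bigl[v_{ab}/x_{m,b}^j\mid a,b,j\bigr]\subseteq\operatorname{Frac}(R_m)[v_{ab}],\qquad x_{m-1,a}=\sum_bv_{ab}.\]
This domain is the increasing union, over $j\geq1$, of the polynomial rings $R_m[u_{ab}]$ with $u_{ab}=v_{ab}/x_{m,b}^j$. So it is flat over $R_m$, and it retracts onto $R_m$ by $v_{ab}\mapsto0$. Hence the old sequences remain regular, and the new one generates a proper ideal.

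It remains to show, for fixed $j$, that the elements $z_a=x_{m-1,a}=\sum_bx_{m,b}^ju_{ab}$ form a regular sequence in $R_m[u_{ab}]$. Let $I\subseteq R_m$ be the ideal generated by the regular sequence $x_{m,1}^j,\dots,x_{m,m}^j$, and let
\[\Omega_a=R_m[u_{cb}\mid c\leq a]/(z_1,\dots,z_a).\]
We show by induction on $a\leq m-1$ that $\Ext^i_{R_m}(R_m/I,\Omega_a)=0$ for $i<m-a$. This holds for $\Omega_0=R_m$. If it holds for $a-1$, then no nonzero element of $\Omega_{a-1}$ annihilates all the coefficients of $z_a$. By McCoy's theorem, $z_a$ is a non-zero-divisor of $\Omega_{a-1}[u_{a1},\dots,u_{am}]$. This ring is a direct sum of copies of $\Omega_{a-1}$, and $R_m/I$ has a finite Koszul resolution, so the long exact sequence of $\Ext$ gives the assertion for $a$. In the course of the induction we have proved that the sequence is regular.

The ring $R=R_1$ has the required properties.
\end{proof}

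\begin{proof}[Proof of Theorem~\ref{T:domain}]
Let $R$ be as in Lemma~\ref{L:ring} and $I_m=(x_{m,1},\dots,x_{m,m})$, so that $I_1\subseteq\dots\subseteq I_n$. The Koszul complex resolves $R/I_m$, and $\pd R/I_m=m$. Put $\X=\{R/I_1,\dots,R/I_n\}$. By (P2) and Proposition~\ref{P:kappa}~(1), there is a good tilting module $T$ with $T^\perp=\X^\perp$, and $\pd T=n$.

We claim that $I_{m-1}$ annihilates $\Ext^m_R(T,R)$ for $2\leq m\leq n$. Let $x=x_{m,b}$. For $i\geq m$ we have $\Ext^i_R(R/I_l,R[1/x])=0$: if $l\geq m$ because $x\in I_l$, and if $l<m$ because $\pd R/I_l<m$. By (P2), $\Ext^m_R(T,R[1/x])=0$. If $v\in\bigcap_jx^jR$, then multiplication by $v$ on the domain $R$ factors through $R[1/x]$. So $v$ annihilates $\Ext^m_R(T,R)$, and the claim follows from Lemma~\ref{L:ring}.

The self-duality of the Koszul complex gives $\Tor^R_i(T,R/I_l)\cong\Ext^{l-i}_R(R/I_l,T)=0$ for $i<l$. Hence, for every $R/I_l$-module $N$, the complex
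\[T\Lten_RN\cong(T\Lten_RR/I_l)\Lten_{R/I_l}N\]
has cohomology only in degrees $\leq-l$. By the claim, $T\Lten_R\Ext^m_R(T,R)[-m]$ has cohomology only in degrees $\leq1$ when $m\geq2$. This is trivially true for $m\leq1$ as well. Therefore the same holds for $T\Lten_R\RHom_R(T,R)$.

Finally, this complex is the one in (P4). Indeed, for any set $\Theta$ we have $\Tor^R_i(X,R^\Theta)=0$ for $X\in\X$ and $i>0$. So the character module of $R^\Theta$ lies in $\X^\perp=T^\perp$, which means that $\Tor^R_i(T,R^\Theta)=0$ for $i>0$. The terms of $\Hom_R(P^\bullet,R)$ are summands of modules $R^\Theta$, so $T\otimes_R\Hom_R(P^\bullet,R)$ computes the derived tensor product. By (P4), $T$ is homological.
\end{proof}

\end{document}
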